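\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title[Lattice Points in Dimension Four]{The Second Moment of the Lattice Point Discrepancy in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_4(x)$ be the lattice point discrepancy of the four-dimensional ball of radius $\sqrt x$. Walfisz and Jarn\'ik found the leading term of $\int_0^X P_4(x)^2\,dx$ with an error of exponent $\frac52$. Hulse, Kuan, Lowry-Duda and Walker found a second main term after smoothing, and asked whether it survives a sharp cutoff.

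We prove that it does, with a remainder $O(X^{553/249+\epsilon})$, and that the exponent of the remainder in mean square is exactly $\frac{13}{6}$. We prove corresponding results for $\sum_{n\le X}P_4(n)^2$ and for Walfisz's divisor problem. For every positive definite integral quaternary form we obtain two main terms and a remainder $O(X^{9/4+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $Q$ be a positive definite quadratic form in four variables with integer coefficients, and let $r_Q(n)$ count the representations of $n$ by $Q$. We study the second moment of the discrepancy
\[
P_Q(x):=\sum_{0\le n\le x}r_Q(n)-\operatorname{vol}\{Q\le x\}.
\]
When $Q$ is the sum of four squares we write $r_4$ and $P_4$.

Walfisz~\cite{W32,W57} proved that
\begin{equation}\label{eq:walfisz}
\int_0^XP_4(x)^2\,dx=\frac{2\pi^2}{3}X^3+O(X^{5/2}).
\end{equation}
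In 1940 Jarn\'ik~\cite{J} treated rational ellipsoids in general. His error terms are optimal in dimensions six and higher. In dimension four his error term is $O(X^{5/2}\log X)$.

Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} continued the Dirichlet series with coefficients $P_4(n)^2$ by means of shifted convolution sums, and deduced that
\[
\int_0^\infty P_4(x)^2e^{-x/X}dx=4\pi^2X^3+C\,\Gamma(\tfrac72)X^{5/2}+O(X^{2+\epsilon}),
\]
where
\begin{equation}\label{eq:C}
C=\frac{32(9\sqrt2-8)\,\zeta(\frac12)\zeta(\frac32)^2\zeta(\frac52)}{35\pi^2\zeta(3)}\approx-4.87.
\end{equation}
They left open the problem of finding the second main term in the sharp second moment. This requires an error exponent below the $\frac52$ of~\eqref{eq:walfisz}. Our main theorem solves the problem and determines the exponent of the new remainder in mean square.

\begin{theorem}\label{thm:main}
With $C$ as in~\eqref{eq:C}, write
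\[
\int_0^XP_4(x)^2\,dx=\frac{2\pi^2}{3}X^3+CX^{5/2}+R(X).
\]
Then for every $\epsilon>0$ and all large $X$ we have $R(X)\ll_\epsilon X^{553/249+\epsilon}$ and
\[
X^{13/6}\ll\Big(\frac1X\int_X^{2X}R(x)^2\,dx\Big)^{1/2}\ll_\epsilon X^{13/6+\epsilon}.
\]
\end{theorem}

\begin{remark}
Here $\frac{553}{249}=2.2208\ldots$ and $\frac{13}6=2.1666\ldots$. The first exponent rests on an exponent pair of Bourgain~\cite{B}. The classical pair $(\frac27,\frac47)$ gives $\frac{20}9$ by the same proof.
\end{remark}

The sum over integers has the same second main term, but a larger remainder.

\begin{corollary}\label{cor:discrete}
Write
\[
\sum_{n\le X}P_4(n)^2=\Big(\frac{2\pi^2}{3}+\frac{\pi^4}{18}\Big)X^3+CX^{5/2}+R^*(X).
\]
Then $R^*(X)\ll_\epsilon X^{443/194+\epsilon}$. For large $X$, the root mean square of $R^*$ on $[X,2X]$ is $\gg X^{9/4}$ and $\ll_\epsilon X^{9/4+\epsilon}$.
\end{corollary}

Jacobi's formula relates $P_4$ to the error term
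\[
\Delta(x):=\sum_{n\le x}\frac{\sigma(n)}{n}-\frac{\pi^2}{6}x+\frac12\log x+\frac{\gamma+\log2\pi}{2}.
\]
Its second moment was studied by Chowla~\cite{Ch} and by Walfisz~\cite{W32}, who obtained $\frac{5\pi^2}{144}X+O(X^{1/2})$.

\begin{theorem}\label{thm:sigma}
We have
\[
\int_1^X\Delta(x)^2dx=\frac{5\pi^2}{144}X+\frac{\zeta(\frac12)\zeta(\frac32)^2\zeta(\frac52)}{2\pi^2\zeta(3)}X^{1/2}+O_\epsilon(X^{55/249+\epsilon}).
\]
For large $X$, the root mean square of the remainder on $[X,2X]$ is $\gg X^{1/6}$ and $\ll_\epsilon X^{1/6+\epsilon}$.
\end{theorem}

For a general form the theta series has a cuspidal part, and our exponent is slightly weaker.

\begin{theorem}\label{thm:general}
For every $Q$ as above there are constants $A_Q,B_Q$ such that
\[
\int_0^XP_Q(x)^2\,dx=A_QX^3+B_QX^{5/2}+O_{Q,\epsilon}(X^{9/4+\epsilon}).
\]
\end{theorem}

In Section~\ref{sec:decomposition} we decompose the discrepancy into dilates of a regularized form of $\sum_d e(x/d)/d$, whose imaginary part is, up to a constant, a function of Hardy and Littlewood~\cite{HL}. Each dilate has two expansions. The \emph{direct} expansion has linear phases, as in the work of Chowla and Walfisz. The \emph{dual} expansion has square-root phases, as in Cram\'er's work on the circle problem~\cite{Cr}.

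In Section~\ref{sec:correlation} we evaluate the correlation of the $a$th and $b$th dilates, changing from one expansion to the other at wavelength $(X/ab)^{1/3}$. With this choice, the terms of the two diagonals that depend on the transition cancel, and the off-diagonal terms reduce to one-dimensional exponential sums. Sharp cutoffs are restored by positivity, a device familiar from the mean square of $\zeta(s)$ (see~\cite{HBH}), which we apply at each wavelength separately. Section~\ref{sec:moment} proves Theorems~\ref{thm:main} and~\ref{thm:sigma} and the corollary, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\subsection*{Areas for Further Investigation}

We expect that $R(X)\ll X^{13/6+\epsilon}$. The phases $x/t^2$ and $\sqrt{x/t}$ that govern $R$ also govern the count of pairs with $mn^2\le x$, where Richert~\cite{R} obtained the exponent $\frac29$ and $\frac16$ is conjectured. The two problems therefore seem to be of similar difficulty.

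The exponent $\frac94$ in Theorem~\ref{thm:general} comes from the cross term between the Eisenstein and cuspidal parts, and we do not claim that it is optimal. We also leave open the true size of Jarn\'ik's remainder in dimension five.

\section{Basic Tools and Notation}

\subsection{Conventions}

We write $e(x)=e^{2\pi ix}$. Throughout, $X$ is large and $M$ is a fixed positive integer on which implied constants may depend. The notation $A\lesssim B$ means $A\ll_\epsilon X^\epsilon B$ for every $\epsilon>0$. A quantity is \emph{negligible} if it is $O_N(X^{-N})$ for every $N$. Put
\[
\kappa=\tfrac{55}{194},\qquad \theta_\infty=\tfrac{\kappa}{1+\kappa}=\tfrac{55}{249},\qquad\theta_2=\tfrac16.
\]

For $p\in\{2,\infty\}$, let $\|\cdot\|_p$ be the $L^p$ norm for normalized Lebesgue measure on $[X,2X]$, or on $[X,2X]^2$ for functions of $(y,z)$. If $R$ is locally bounded and $\sigma>0$, then
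\begin{equation}\label{eq:chain}
\|R(z)-R(y)\|_p\lesssim X^\sigma\ \text{ for all large }X\quad\Longrightarrow\quad\|R\|_p\lesssim X^\sigma.
\end{equation}
Indeed, the mean $m(X)$ of $R$ on $[X,2X]$ satisfies $\|R-m(X)\|_p\lesssim X^\sigma$. Comparison on $[\frac32X,2X]$ gives $m(\frac32X)-m(X)\lesssim X^\sigma$, and we sum a geometric series.

Fix a smooth nonincreasing $V$ with $V=1$ on $[0,1]$ and $V=0$ on $[2,\infty)$. Put $W(u)=V(u)-V(2u)$, $\Phi=1-V^2$ and $c_\Phi=\int_0^\infty\Phi(u)u^{-2}du$. Let $\Lambda\gg1$ and $\vartheta,\tau\in M^{-1}\Z$, with $0<\tau\le1$. Poisson summation and Mellin inversion give, respectively,
\begin{align}
\sum_{t\ge1}\frac{e(\vartheta t)}{t^2}\Phi\Big(\frac t\Lambda\Big)&=\one_\Z(\vartheta)\frac{c_\Phi}{\Lambda}+O(\Lambda^{-3}),\label{eq:sum1}\\
\sum_{t\in\tau+\Z,\ t>0}\frac{\Phi(\sqrt{\Lambda/t})}{\sqrt t}&=2c_\Phi\sqrt\Lambda+\zeta(\tfrac12,\tau)+O(\Lambda^{-3}),\label{eq:sum2}
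\end{align}
where $\zeta(s,\tau)$ is the Hurwitz zeta function.

\subsection{Exponential integrals and sums}\label{ssec:exp}

We use stationary phase in the following form~\cite[\S7.7]{H}. Let $\phi$ be a fixed smooth function with a single critical point $v_0$, where $\phi''(v_0)>0$, and let $w(v,\rho)$ be smooth and compactly supported. For $\lambda\ge1$,
\begin{equation}\label{eq:stationary}
\int w(v,\rho)e(\lambda\phi(v))\,dv=\frac{e(\lambda\phi(v_0)+\frac18)}{\sqrt{\lambda\phi''(v_0)}}\,\omega(\rho,\lambda),
\end{equation}
where $\omega=w(v_0,\rho)+O(1/\lambda)$ and $\partial_\rho^i(\lambda\partial_\lambda)^j\omega\ll_{i,j}1$.

Bourgain~\cite{B} proved that $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$ is an exponent pair. The processes $A$ and then $B$ of~\cite[Ch.~3]{GK} turn it into $(\kappa+\epsilon,2\kappa+\epsilon)$. Explicitly, let $s>0$ and $I\subset[\Lambda,2\Lambda]$ be an interval, with $\Lambda\ge1$. Suppose that on $I$, $\phi'$ and sufficiently many of its derivatives agree with those of $ct^{-s}$ up to a sufficiently small relative error, both in terms of $s$ and $\epsilon$. Then, with $T=|c|\Lambda^{1-s}$,
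\begin{equation}\label{eq:pair}
\sum_{t\in I\cap\Z}e(\phi(t))\ll(T\Lambda)^{\kappa+\epsilon}+\Lambda/T.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $(\sigma,\rho)$ be $(1,-1)$ or $(\frac12,\frac12)$, let $\Lambda\ll T\le X^{O(1)}$, and let $0<|\delta|\le\Lambda X^{-1/10}$. Suppose that $\phi(t,x)=cx^\sigma((t+\delta)^\rho-t^\rho)$ is real and of size $\asymp T$ for $t\asymp\Lambda$, $x\asymp X$. Let $v(t,x)$ be supported in $t\asymp\Lambda$, with $v$, $t\partial_tv$ and $x\partial_xv$ bounded. For $\vartheta\in M^{-1}\Z$ and $t$ running over any coset of $\Z$ in $\mathbb R$, the sum
\[
\sum_tv(t,x)e(\vartheta t+\phi(t,x))
\]
is $\lesssim1+(T\Lambda)^\kappa$ on $[X/4,4X]$, and its mean square there is $\lesssim1+\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ exceeds a large constant. Write $t=Mn+t_0$ with $0\le t_0<M$, so that $e(\vartheta t)$ is independent of $n$. The derivatives of $\phi$ in $n$ agree with those of a multiple of $n^{\rho-1}$, with relative error $O(\Lambda^{-1}+X^{-1/10})$. The first claim follows from~\eqref{eq:pair} and partial summation.

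For $t\ne t'$, the derivative $\partial_x(\phi(t,x)-\phi(t',x))$ is monotone and has size $\gg T|t-t'|/(\Lambda X)\gg|t-t'|/X$. This pair therefore contributes $O(1/|t-t'|)$ to the mean square, which proves the second claim.
\end{proof}

\subsection{Modular forms of weight two}\label{ssec:modular}

The series $\sum r_Q(n)e(nz)$ is a modular form of weight two on $\Gamma_1(M)$ for some $M$~\cite[Ch.~10]{I}, and so is an Eisenstein series plus a cusp form $f=\sum a_f(n)e(nz)$. By the basis of Eisenstein series in~\cite[Theorem~4.6.2]{DS}, for $n\ge1$,
\begin{equation}\label{eq:eisenstein}
r_Q(n)=n\sum_{dj=n}\frac{\eta(d,j)}{d}+a_f(n),
\end{equation}
where $\eta$ has period $M$ in each variable.

Put $S_f(x)=\sum_{n\le x}a_f(n)$. For every cusp form of weight two on $\Gamma_1(M)$, we have by~\cite{D}, \cite[Theorem~5.3]{I} and~\cite{CN64}
\begin{gather}
a_f(n)\ll n^{1/2+\epsilon},\qquad\sup_{\xi\in\mathbb R}\Big|\sum_{n\le x}a_f(n)e(n\xi)\Big|\ll x\log2x,\label{eq:wilton}\\
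\int_0^X|S_f(x)|^2dx=c_fX^{5/2}+O(X^{2+\epsilon}).\label{eq:CN}
\end{gather}
We also need the absolutely convergent expansion~\cite{CN61}
\begin{equation}\label{eq:riesz}
\int_0^xS_f(u)\,du=x^{3/2}\sum_{n\ge1}\frac{a^*(n)}{n^{3/2}}J_3\big(4\pi\sqrt{nx/M}\big),
\end{equation}
where the $a^*(n)$ are the coefficients of a constant multiple of the Fricke transform of $f$. They too satisfy~\eqref{eq:wilton}.

\section{Decomposition of the Discrepancy}\label{sec:decomposition}

Let $\alpha\in M^{-1}\Z$, and let $\psi$ have period one, bounded variation and mean zero. For $x>0$ define
\begin{equation}\label{eq:F}
F_{\alpha,\psi}(x):=\lim_{D\to\infty}\Big(\sum_{d\le D}\frac{e(\alpha d)}{d}\psi\Big(\frac xd\Big)-\one_\Z(\alpha)\int_0^D\psi\Big(\frac xt\Big)\frac{dt}{t}\Big).
\end{equation}
The integral is the convergent improper integral $\int_{x/D}^\infty\psi(u)\,du/u$. For $D\ge x$, the function $t\mapsto\psi(x/t)/t$ has variation $O(1/D)$ on $[D,\infty)$. By partial summation the limit exists, and truncation at $D$ costs $O(1/D)$, uniformly in $\psi$ of bounded total variation. In particular $F_{\alpha,\psi}(x)\ll\log2x$ for $x\ge1$.

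We call a sum $F=\sum_{\alpha\bmod1}F_{\alpha,\psi_\alpha}$ \emph{admissible}. Let $s_\alpha$ be the function~\eqref{eq:F} with $\psi(u)=e(u)$, and set $s_\alpha(-x)=\overline{s_{-\alpha}(x)}$.

\begin{lemma}\label{lem:fejer}
Let $F$ be admissible, let $K=\lfloor X^{10}\rfloor$, and put
\[
F_K(x)=\sum_{\alpha\bmod 1}\ \sum_{0<|k|<K}\Big(1-\frac{|k|}{K}\Big)\widehat\psi_\alpha(k)\,s_\alpha(kx).
\]
Then $\widehat\psi_\alpha(k)\ll1/|k|$ and $\|F-F_K\|_2\ll X^{-2}$.
\end{lemma}

\begin{proof}
The first claim follows from bounded variation. Let $\psi$ be the difference between $\psi_\alpha$ and its $K$th Fej\'er mean. It has variation $O(1)$ and $L^2$ norm $O(K^{-1/2})$, so its primitive is $O(K^{-1/2})$. Truncate~\eqref{eq:F} at $D=X^3$. For $d\le D$ we have $\|\psi(x/d)\|_2\ll XK^{-1/2}$, and the integral is $O(X^2K^{-1/2})$ by parts.
\end{proof}

Let $U_1$ be the power of two in $[X^{3/5},2X^{3/5})$, and let $\cU=2^\Z\cap[X^{-11},U_1]$. For an integer $1\le a\le X^{10}$, the part of $s_\alpha(ax)$ of wavelength $U$ is
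\begin{equation}\label{eq:direct}
H_U(x)=H_U(x;a,\alpha):=\sum_{d\ge1}\frac1dW\Big(\frac{d}{aU}\Big)e\Big(\alpha d+\frac{ax}{d}\Big).
\end{equation}
This is the direct expansion. The next lemma gives the dual one.

\begin{lemma}\label{lem:dual}
Uniformly for $X/4\le x\le4X$ and $a\le X^{10}$, and up to negligible errors,
\begin{equation}\label{eq:blocks}
s_\alpha(ax)=\sum_{d\ge1}\frac1dV\Big(\frac d{aU_1}\Big)e\Big(\alpha d+\frac{ax}d\Big)=\sum_{U\in\cU}H_U(x),
\end{equation}
and, for $U\in\cU$,
\begin{equation}\label{eq:dual}
H_U(x)=\sum_{m\in\alpha+\Z,\ m>0}\frac{e(2\sqrt{amx}+\frac18)}{(4amx)^{1/4}}\,\omega\Big(\frac1U\sqrt{\frac{x}{am}},\,2\sqrt{amx}\Big).
\end{equation}
Here $\omega(\rho,\lambda)=W(\rho)+O(1/\lambda)$ is supported in $\frac14\le\rho\le4$ and has the derivative bounds stated after~\eqref{eq:stationary}.
\end{lemma}

\begin{proof}
By Poisson summation, $H_U=\sum_{m\in\alpha+\Z}I_U(m)$, where
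\[
I_U(m)=\int W(u)\,e\Big(\frac{x}{Uu}+amUu\Big)\frac{du}{u}.
\]
Averaging over $D$ lets us replace the sharp cutoff in~\eqref{eq:F} by $V(\cdot/D)$. The difference between the first two members of~\eqref{eq:blocks} is therefore
\[
\sum_{U>U_1}\sum_{m\ne0}I_U(m)-\one_\Z(\alpha)\int_0^\infty V(1/v)\,e(xv/U_1)\frac{dv}{v},
\]
where $U$ runs over powers of two. For $U>U_1$ and $m\neq0$ we have $a|m|U\gg X^{1/5}x/U$, so $I_U(m)\ll_N(a|m|U)^{-N}$. The last integral is negligible since $x/U_1\gg X^{2/5}$. The second equality in~\eqref{eq:blocks} follows by telescoping.

Now let $U\in\cU$. We have $I_U(m)\ll_N(X/U+a|m|U)^{-N}$ unless $m>0$ and $\rho=U^{-1}\sqrt{x/am}$ lies in $[\frac13,3]$. We may thus insert a smooth cutoff in $\rho$. The substitution $u=\rho\exp v$ turns the phase into $2\sqrt{amx}\cosh v$, and~\eqref{eq:stationary} gives~\eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:primitive}
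A primitive $F^\flat$ of an admissible function satisfies $\|F^\flat\|_\infty\lesssim X^\kappa$ and $\|F^\flat\|_2\lesssim X^{1/4}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dual}, $H_U$ is negligible unless $aU^2\ll X$. In that range we use its primitive
\[
\frac1{2\pi ia}\sum_dW\Big(\frac d{aU}\Big)e\Big(\alpha d+\frac{ax}d\Big).
\]
The sum has length $\Lambda=aU\ll\sqrt{aX}$ and phase of size $T=X/U\gg\Lambda$. As in Lemma~\ref{lem:exp}, it is $\lesssim(aX)^\kappa$ and has root mean square $\lesssim(aX)^{1/4}$. Sum over $U$ and $a$ using Lemma~\ref{lem:fejer}, and apply~\eqref{eq:chain}.
\end{proof}

\begin{proposition}\label{prop:decomposition}
We have $\Delta=F_{0,\psi_0}$, where $\psi_0(u)=\frac12-\{u\}$. For each $Q$ there are a real admissible $F$ and a cusp form $f$ with real coefficients such that
\begin{equation}\label{eq:decomposition}
P_Q(x)=xG(x)-G^\flat(x)+S_f(x)\qquad(x\ge1),
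\end{equation}
where $G(x)=F(x/M)$ and $G^\flat$ is a primitive of $G$. For four squares we may take $M=4$, $f=0$ and $F(x)=8(\Delta(4x)-\Delta(x))$.
\end{proposition}

\begin{proof}
For $\beta\in M^{-1}\Z$ and $u\ge0$, write
\[
\sum_{1\le j\le u}e(\beta j)=\one_\Z(\beta)u+c_\beta+\psi(u/M),
\]
where $\psi$ has period one, bounded variation and mean zero. The left side vanishes for $u<1$, so the integral in~\eqref{eq:F} at $x/M$ equals $-c_\beta\log(D/x)+\text{const}+o(1)$. Put $u=x/d$, multiply by $e(\alpha d)/d$, and sum over $d\le D$. As $D\to\infty$ we obtain
\[
\sum_{dj\le x}\frac{e(\alpha d+\beta j)}{d}=c_1x+c_2\log x+c_3+F_{\alpha,\psi}(x/M).
\]
When $M=1$ and $\alpha=\beta=0$, the value $\int_1^\infty\psi_0(u)\,du/u=1-\frac12\log2\pi$ gives the constants in the definition of $\Delta$.

Expand $\eta$ in additive characters and apply partial summation to~\eqref{eq:eisenstein}. This gives~\eqref{eq:decomposition} with additional terms $cx^2+c'x$. To see that they vanish, integrate against $e^{-x/T}$ and let $T\to\infty$. The function $P_Q$ contributes $O(1)$ by Poisson summation, and $S_f$ contributes $Tf(i/2\pi T)=O(1)$. By Lemma~\ref{lem:primitive} and integration by parts, $xG-G^\flat$ contributes $O(T^{1+\kappa+\epsilon})$. Hence $c=c'=0$. Taking real parts makes $F$ and the coefficients of $f$ real. The last assertion follows from Jacobi's formula $r_4(n)=8\sigma(n)-32\sigma(n/4)$.
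\end{proof}

\section{Correlations of $s_\alpha(ax)$ and $s_\beta(bx)$}\label{sec:correlation}

Let $1\le a,b\le X^{10}$ be integers and let $\alpha,\beta\in M^{-1}\Z$. Put
\[
g=(a,b),\quad\ell=[a,b],\quad a'=a/g,\quad b'=b/g,\quad\vartheta=a'\alpha-b'\beta.
\]
The set $a(\alpha+\Z)\cap b(\beta+\Z)$ is empty unless $\vartheta\in\Z$. In that case it equals $\ell(\tau+\Z)$ with $\tau\in M^{-1}\Z\cap(0,1]$. Define
\[
\cD(x):=\frac g\ell\sum_{t\ge1}\frac{e(\vartheta t)}{t^2}+\one_\Z(\vartheta)\frac{\zeta(\frac12,\tau)}{2\sqrt{\ell x}}.
\]

\begin{proposition}\label{prop:correlation}
For $p\in\{2,\infty\}$, uniformly in $a$ and $b$,
\[
\Big\|\int_y^z\big(s_\alpha(ax)\overline{s_\beta(bx)}-\cD(x)\big)dx\Big\|_p+\Big\|\int_y^zs_\alpha(ax)s_\beta(bx)\,dx\Big\|_p\lesssim X^{\theta_p}.
\]
\end{proposition}

Write $H_U=H_U(x;a,\alpha)$ and $\widetilde H_{U'}=H_{U'}(x;b,\beta)$. Choose $U_0\in\cU$ with
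\[
U_0\le(X/ab)^{1/3}<2U_0.
\]
We call $(U,U')\in\cU^2$ \emph{direct} if $\max(U,U')\le U_0$ and \emph{dual} otherwise. We call it \emph{close} if $\frac18\le U/U'\le8$.

\subsection{The diagonal}

Let $W_{U,U'}(r)=W(r/U)W(r/U')$. The terms with $a/d=b/d'$ in~\eqref{eq:direct}, and those with $am=bm'$ in~\eqref{eq:dual}, lead us to define
\[
\cD_{U,U'}(x):=\begin{cases}
\displaystyle\frac g\ell\sum_{t\ge1}\frac{e(\vartheta t)}{t^2}W_{U,U'}\Big(\frac tg\Big)&\text{for direct pairs},\\[3ex]
\displaystyle\frac{\one_\Z(\vartheta)}{2\sqrt{\ell x}}\sum_{t\in\tau+\Z,\ t>0}\frac1{\sqrt t}W_{U,U'}\Big(\sqrt{\frac x{\ell t}}\Big)&\text{for dual pairs}.
\end{cases}
\]
For $x\asymp X$ this is $O(1/U)$, and it vanishes unless the pair is close.

\begin{lemma}\label{lem:diagonal}
For $X\le x\le2X$ we have $\sum_{U,U'}\cD_{U,U'}(x)=\cD(x)+O(1/X)$.
\end{lemma}

\begin{proof}
The sum of $W_{U,U'}(t/g)$ over direct pairs is $V(t/gU_0)^2$. For $0<r\le U_1$, the sum of $W_{U,U'}(r)$ over dual pairs is $\Phi(r/U_0)$. Since $\sqrt{x/\ell t}\le U_1$, the total is
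\[
\frac g\ell\sum_{t\ge1}\frac{e(\vartheta t)}{t^2}\Big(1-\Phi\Big(\frac t{\Lambda_0}\Big)\Big)+\frac{\one_\Z(\vartheta)}{2\sqrt{\ell x}}\sum_{t\in\tau+\Z,\ t>0}\frac{\Phi(\sqrt{\Lambda_1/t})}{\sqrt t},
\]
where $\Lambda_0=gU_0$ and $\Lambda_1=x/(\ell U_0^2)$. With $Z=g^2X/\ell$ we have
\[
\Lambda_0\asymp\Lambda_1\asymp Z^{1/3},\qquad g/\ell\le Z/X,\qquad(\ell X)^{-1/2}\le Z^{1/2}/X.
\]
If $Z\le1$, then the total and $\cD$ are both $O(1/X)$. Otherwise we apply~\eqref{eq:sum1} and~\eqref{eq:sum2}. Their error terms contribute $O(1/X)$. The two terms containing $c_\Phi$ are $-\one_\Z(\vartheta)c_\Phi/(\ell U_0)$ and $\one_\Z(\vartheta)c_\Phi/(\ell U_0)$, and they cancel.
\end{proof}

\subsection{The off-diagonal}

Put $Y=X^{\theta_p}$. Fix a smooth $\chi\ge0$ of integral one supported in $[-1,1]$, and let $\chi_L(x)=L^{-1}\chi(x/L)$.

\begin{lemma}\label{lem:offdiagonal}
Let $(U,U')$ be close and $L=Y\min(U,U')$. There is a function $E\ge0$ on $[X/4,4X]$, of normalized $L^p$ norm $\lesssim Y$, with the following property. For all $X/2\le y\le z\le3X$, the weight $w=\one_{[y,z]}*\chi_L$ satisfies
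\[
\int w\,\big(H_U\overline{\widetilde H_{U'}}-\cD_{U,U'}\big)dx\ll1+\int_{X/4}^{4X}\Big(|w'(x)|+\frac1X\Big)E(x)\,dx.
\]
\end{lemma}

\begin{proof}
\emph{Direct pairs.} Multiply out~\eqref{eq:direct} and put $h=ad'-bd\in g\Z$. The terms with $h=0$ give $\cD_{U,U'}$. The others have frequency $h/dd'$, so we may assume $|h|\le X^\epsilon abU/Y$ with negligible error. For these terms,
\[
\frac1{dd'}\int w(x)\,e\Big(\frac{hx}{dd'}\Big)dx=-\frac1{2\pi ih}\int w'(x)\,e\Big(\frac{hx}{dd'}\Big)dx.
\]
Fix $h$ and put $\delta=h/\ell$. The solutions are $d=a't$, $d'=b'(t+\delta)$, where $t$ runs over a coset of $\Z$. The factor $e(\alpha d-\beta d')$ is a constant times $e(\vartheta t)$, and $hx/dd'=gx(t^{-1}-(t+\delta)^{-1})$. The sum over $t$ is therefore as in Lemma~\ref{lem:exp}, with
\[
\Lambda=gU,\qquad T=\frac{X|h|}{abU^2}.
\]
From $abU^3\le X$, $ab=g\ell\ge g^2$ and the range of $h$, we obtain
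\begin{equation}\label{eq:parameters}
T\gg\Lambda,\qquad|\delta|\le\frac{X^\epsilon\Lambda}{Y},\qquad T\Lambda\ll\frac{gX^{1+\epsilon}}{Y},\qquad\Lambda\ll(gX)^{1/3}.
\end{equation}

\emph{Dual pairs.} Multiply out~\eqref{eq:dual} and put $h=am-bm'\in gM^{-1}\Z$. Here $am\asymp bm'\asymp X/U^2$, and each term has amplitude $O(U/X)$. There are $O(X/U^2)$ terms with $h=0$. As $\omega=W+O(U/X)$, they give $\cD_{U,U'}+O(1/X)$.

For fixed $h\ne0$, put $\delta=h/\ell$. Then $bm'=\ell t$ and $am=\ell(t+\delta)$, where $t$ runs over a coset of $\Z$. The phase and its derivative are
\[
\phi=2\sqrt{\ell x}\,(\sqrt{t+\delta}-\sqrt t),\qquad\partial_x\phi=\frac{h}{\sqrt{\ell x}\,(\sqrt{t+\delta}+\sqrt t)}.
\]
Thus $|\partial_x\phi|\asymp|h|U/X$, and we may assume $|h|\le X^{1+\epsilon}/(YU^2)$. Write the amplitude divided by $2\pi i\,\partial_x\phi$ as $v(t,x)/h$. Then $v$ is bounded, together with its derivatives under $t\partial_t$ and $x\partial_x$. After one integration by parts, the term becomes
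\[
-\frac1h\int\Big(w'v+\frac wx\cdot x\partial_xv\Big)e(\phi)\,dx.
\]
We obtain two sums as in Lemma~\ref{lem:exp}, with
\[
\Lambda=\frac X{\ell U^2},\qquad T=|h|U.
\]
Since now $abU^3\gg X$, these parameters again satisfy~\eqref{eq:parameters}.

In either case let $E(x)$ be the sum over $h\neq0$ of $1/|h|$ times the absolute values of the sums over $t$. We have $\sum1/|h|\lesssim1/g$. By Lemma~\ref{lem:exp} and~\eqref{eq:parameters}, $E\lesssim(X/Y)^\kappa$ pointwise, and $E$ has root mean square $\lesssim X^{1/6}$. The first bound equals $Y$ when $p=\infty$, and the second equals $Y$ when $p=2$.
\end{proof}

\subsection{Removing the smoothing}

\begin{proof}[Proof of Proposition~\ref{prop:correlation}]
We have $w'(x)=\chi_L(x-y)-\chi_L(x-z)$. By Minkowski's inequality, the error in Lemma~\ref{lem:offdiagonal} has $L^p$ norm $\lesssim Y$ as a function of the endpoints. Apply the lemma first with $(b,\beta,U')=(a,\alpha,U)$ and endpoints $y\pm2YU$. The weight is then nonnegative and equals one for $|x-y|\le YU$, and the diagonal contributes $O(Y)$. Hence
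\begin{equation}\label{eq:boundary}
\Big\|\int_{|x-y|\le YU}|H_U(x)|^2dx\Big\|_p\lesssim Y.
\end{equation}
The analogous bound holds for $\widetilde H_{U'}$.

Now take any pair $(U,U')$, with $L=Y\min(U,U')$. The difference $w-\one_{[y,z]}$ is bounded and supported within $L$ of the endpoints. By~\eqref{eq:boundary}, we may replace $\one_{[y,z]}$ by $w$ in the integrals of $H_U\overline{\widetilde H_{U'}}-\cD_{U,U'}$ and $H_U\widetilde H_{U'}$, with an error of norm $\lesssim Y$.

For close pairs, Lemma~\ref{lem:offdiagonal} bounds the first integral. In all other cases, every frequency arising from~\eqref{eq:direct} is $\gg Y/L$ in absolute value, so the smoothed integral is negligible. We sum over the $O(\log^2X)$ pairs and apply~\eqref{eq:blocks} and Lemma~\ref{lem:diagonal}.
\end{proof}

\section{Second Moment of the Discrepancy of the Ball}\label{sec:moment}

\subsection{Main terms and upper bounds}

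\begin{proposition}\label{prop:moment}
For each admissible $F$ there are constants $A,B$ such that
\[
\int_1^x|F(u)|^2du=Ax+B\sqrt x+R_F(x),\qquad\|R_F\|_p\lesssim X^{\theta_p}\quad(p=2,\infty).
\]
\end{proposition}

\begin{proof}
On $[y,z]\subset[X,2X]$, replace $F$ by $F_K$ at a cost of $O(1)$ and expand the square. Proposition~\ref{prop:correlation} or its complex conjugate applies to every term. The coefficients are $O(1/ab)$ and sum to $O(\log^2X)$. We obtain $A_K(z-y)+B_K(\sqrt z-\sqrt y)$, with an error of norm $\lesssim X^{\theta_p}$.

The terms of $A_K$ and $B_K$ indexed by $a,b$ are $O(\ell^{-2})$ and $O((ab)^{-1}\ell^{-1/2})$. Splitting at $\max(a,b)=\sqrt K$ shows that $A_K$ and $B_K$ are within $O(K^{-1/5})$ of limits $A$ and $B$. Now apply~\eqref{eq:chain}.
\end{proof}

We need two cases. Let $c(k)=1$ or $c(k)=1-4\cdot\one_{4\mid k}$, and let $F_c(x)$ be $\Delta(x)$ or $\Delta(x)-\Delta(4x)$ accordingly. Both sequences $c$ are multiplicative. With $c_K(k)=(1-k/K)c(k)$, the approximation of Lemma~\ref{lem:fejer} to $F_c$ is
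\begin{equation}\label{eq:Fc}
\frac1\pi\sum_{1\le k<K}\frac{c_K(k)}{k}\Im s_0(kx).
\end{equation}
The proof above therefore gives
\[
A_c=\frac{\zeta(2)}{2\pi^2}\sum_{a,b\ge1}\frac{c(a)c(b)}{[a,b]^2},\qquad B_c=\frac{\zeta(\frac12)}{2\pi^2}\sum_{a,b\ge1}\frac{c(a)c(b)}{ab\,[a,b]^{1/2}}.
\]
For $c=1$, Ramanujan's identity for $\sum\sigma_{-r}(n)^2n^{-s}$ reads
\[
\sum_{a,b\ge1}\frac1{(ab)^r[a,b]^s}=\frac{\zeta(s+r)^2\zeta(s+2r)}{\zeta(2s+2r)}.
\]
This gives the constants of Theorem~\ref{thm:sigma}, whose upper bounds are now proved.

For the second choice of $c$ only the Euler factors at $2$ change. For $j\ge1$ we have $\sum_{i=0}^jc(2^i)=5-3j$ and $\sum_{i=0}^jc(2^i)2^{-i}=3\cdot2^{-j}$. The factors of the two double sums become
\[
2\qquad\text{and}\qquad\frac{2^{-1/2}}{1-2^{-5/2}}.
\]
Thus $A_c$ is multiplied by $\frac9{10}$, giving $\pi^2/32$, and $B_c$ is multiplied by $(9\sqrt2-8)/14$.

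In the notation of Proposition~\ref{prop:decomposition}, we have $2GG^\flat=((G^\flat)^2)'$. Integration by parts and Lemma~\ref{lem:primitive} give, for every $Q$,
\begin{equation}\label{eq:square}
\int_1^X(xG-G^\flat)^2dx=\int_1^Xx^2G(x)^2dx+O(X^2).
\end{equation}
For four squares, $G(x)=-8F_c(x/4)$. The main terms are then $\frac{64}3A_cX^3$ and $\frac{128}5B_cX^{5/2}$, as stated in Theorem~\ref{thm:main}, and
\begin{equation}\label{eq:R}
R(X)=256\int_4^Xx^2\,d\big(R_{F_c}(x/4)\big)+O(X^2).
\end{equation}
Both upper bounds in that theorem follow by parts.

\subsection{The lower bound}

Fix a smooth $w_0\ge0$, not identically zero and supported in $[1,2]$. For a fixed prime $\nu$, put
\[
\Psi(x)=w_0(x/X)\,e\big(-3(\nu x/4)^{1/3}\big).
\]

\begin{proposition}\label{prop:resonance}
For each of the two choices of $c$, there is a prime $\nu$ such that $|\int F_c(x)^2\Psi(x)\,dx|\gg X^{1/2}$ for all large $X$.
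\end{proposition}

\begin{proof}
The transform $\check\Psi(\xi)=\int\Psi(x)e(\xi x)\,dx$ is negligible unless $\xi$ is positive and $\asymp X^{-2/3}$. The stationary point is $x_0=\frac12\nu^{1/2}\xi^{-3/2}$. Substituting $x=x_0v$ and applying~\eqref{eq:stationary} gives, with negligible error,
\[
\xi\check\Psi(\xi)=X^{1/6}e\big(\tfrac18-\sqrt{\nu/\xi}\big)\,\omega_1(X^{2/3}\xi)
\]
in that range. Here $\omega_1$ has bounded derivatives and fixed compact support in $(0,\infty)$. Moreover $\omega_1=\omega_0+O(X^{-1/3})$ for a fixed nonzero function $\omega_0\ge0$.

Insert~\eqref{eq:Fc} and~\eqref{eq:blocks}. The frequencies $\pm(a/d+b/d')$ have size $\gg X^{-3/5}$ and contribute negligibly. By symmetry in $a$ and $b$,
\[
\int F_c^2\,\Psi\,dx=\frac1{2\pi^2}\sum_{a,b<K}\frac{c_K(a)c_K(b)}{ab}J(a,b)+O(1),
\]
where
\[
J(a,b)=\sum_{d,d'}\frac1{dd'}V\Big(\frac d{aU_1}\Big)V\Big(\frac{d'}{bU_1}\Big)\check\Psi\Big(\frac ad-\frac b{d'}\Big).
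\]

Put $n=a'b'$, $k=a'd'-b'd$ and $\delta=k/n$. Only $k\ge1$ matters. Let $\varrho=2a'\overline{a'}-1$, where $a'\overline{a'}\equiv1\pmod{b'}$, and note that $(\varrho,2n)=1$. For fixed $k$ the solutions are
\[
d=a'(u-\delta/2),\qquad d'=b'(u+\delta/2),\qquad u\in\frac{k\varrho}{2n}+\Z.
\]
The frequency is $\xi=g\delta/(u^2-\delta^2/4)$, and $1/dd'=\xi/gk$. With $s=\sqrt{\nu n/gk}$, Poisson summation in $u$ gives, up to a negligible error,
\[
J(a,b)=e(\tfrac18)X^{1/6}\sum_{k\ge1}\frac1{gk}\sum_{j\in\Z}e\Big(-\frac{jk\varrho}{2n}\Big)\int_{\delta/2}^\infty v(u)\,e\Big(ju-s\sqrt{u^2-\tfrac{\delta^2}4}\Big)du.
\]
Here $v(u)$ is $\omega_1(X^{2/3}\xi)$ times the two factors $V$, and $k\le X^{O(1)}$.

On the support of $v$ we have $\delta/(u+\delta/2)=\xi(u-\delta/2)/g\ll X^{-1/15}$. Hence $u\asymp X^{1/3}/s$ and $v^{(i)}(u)\ll u^{-i}$. The terms with $|j-s|\ge s/2$ are therefore negligible. In the others, $j\ge1$, $j\asymp s$ and $\delta=\nu/gs^2\ll j^{-2}$. The factors $V$ then equal one, and the phase is $(j-s)u+O(X^{-1/3})$, with the corresponding bounds for derivatives. The integral is $O(X^{1/3}/j)$, and it is negligible unless
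\[
|gkj^2-\nu n|\ll nX^{\epsilon-1/3}.
\]

Suppose first that $gkj^2\ne\nu n$. For given $g,k,j$ there are $O(gkj^2X^{\epsilon-1/3})$ such values of $n$. Each is $\asymp gkj^2$ and has $\lesssim1$ factorizations $a'b'$. Since $ab=g^2n$, these terms contribute $\lesssim X^{1/6}\sum(g^3kj)^{-1}\lesssim X^{1/6}$ in total.

If $gkj^2=\nu n$, then $s=j$ and the integral is
\[
\frac{X^{1/3}}{j}\Big(\int_0^\infty\omega_0(\nu/r^2)\,dr+O(X^{-1/3})\Big).
\]
By dominated convergence, $X^{-1/2}\int F_c^2\Psi$ tends to a nonzero multiple of the absolutely convergent series
\[
\mathfrak S(\nu)=\nu\sum_{g,k,j\ge1}\frac1{g^4k^2j^3}\sum_{\substack{\nu a'b'=gkj^2\\(a',b')=1}}c(ga')c(gb')\,e\Big(-\frac{\nu\varrho}{2gj}\Big).
\]

It remains to find $\nu$ with $\mathfrak S(\nu)\ne0$. The terms with $\nu\nmid k$ have $\nu\mid gj$ and total $O(\nu^{-2})$. In the others, replace $k$ by $\nu k$ to get
\[
\nu\,\mathfrak S(\nu)=\sum_{g,k,j\ge1}\frac1{g^4k^2j^3}\sum_{\substack{a'b'=gkj^2\\(a',b')=1}}c(ga')c(gb')\,e\Big(-\frac{\nu\varrho}{2gj}\Big)+O\Big(\frac1\nu\Big).
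\]
Now $(\varrho,2gj)=1$. By the prime number theorem in progressions, the exponential has mean $\mu(2gj)/\varphi(2gj)$ over primes $\nu$. The mean of $\nu\,\mathfrak S(\nu)$ is therefore
\[
-\Big(1+2\sum_{i\ge1}\frac{c(2^i)}{4^i}\Big)\prod_{q\text{ odd prime}}\Big(\frac{q^2+1}{q^2-1}-\frac2{q^2(q-1)^2}\Big).
\]
The first factor in parentheses is $\frac53$ or $1$, and the product is positive. So some $\mathfrak S(\nu)$ is nonzero.
\end{proof}

The integral of $\Psi$ against $A_c+B_c/(2\sqrt x)$ is negligible, and $\Psi'\ll X^{-2/3}$. Hence
\[
X^{1/2}\ll\Big|\int R_{F_c}(x)\Psi'(x)\,dx\Big|\ll X^{1/3}\|R_{F_c}\|_2,
\]
which completes the proof of Theorem~\ref{thm:sigma}. Similarly,~\eqref{eq:R} gives
\[
\int R(x)\,\frac d{dx}\Big(\frac{\Psi(x/4)}{x^2}\Big)dx=-256\int\Psi\,dR_{F_c}+O(X^{1/3}).
\]
The right side is $\gg X^{1/2}$ in absolute value, and the derivative on the left is $O(X^{-8/3})$. So the root mean square of $R$ on $[4X,8X]$ is $\gg X^{13/6}$. This completes the proof of Theorem~\ref{thm:main}.

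\subsection{The sum over integers}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
We have $P_4(x)\ll x\log2x$ for $x\ge1$, and $P_4(x)=P_4(n)-\pi^2n(x-n)+O(1)$ on $[n,n+1)$. It follows that
\[
P_4(n)^2=\int_n^{n+1}\big(P_4(x)^2+\pi^2xP_4(x)\big)dx+\frac{\pi^4}6n^2+O(n\log2n).
\]
Thus $R^*(X)=R(X)+\pi^2\mathcal M(X)+O(X^2\log^2X)$, where
\[
\mathcal M(X):=\int_0^XxP_4(x)\,dx=X^2G^\flat(X)-3\int_1^XxG^\flat(x)\,dx+O(1).
\]
The upper bounds follow from Lemma~\ref{lem:primitive}, since $2+\kappa=\frac{443}{194}$.

By Poisson summation on $\Z^4$, we have $P_4(x)=x\sum_{n\ge1}r_4(n)n^{-1}J_2(2\pi\sqrt{nx})$ as distributions. Test this against $xw_0(x/X)e(-\sqrt x)$. The term $n=1$ has size $\asymp X^{11/4}$, and the rest is negligible. By parts, the same integral is $O(X^{1/2}\|\mathcal M\|_2)$. Hence $\|\mathcal M\|_2\gg X^{9/4}$, while $\|R\|_2\lesssim X^{13/6}$.
\end{proof}

\section{The Cuspidal Contribution for Arbitrary Quaternary Forms}\label{sec:general}

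For general $Q$, the new term in the square of~\eqref{eq:decomposition} is the product of $xG$ and $S_f$.

\begin{lemma}\label{lem:cross}
There are constants $C(a,\alpha)\ll a^{-1/3}$ such that, for $1\le a\le X^{10}$ and $X\le y\le z\le2X$,
\[
\int_y^zx\,s_\alpha(ax)S_f(Mx)\,dx=C(a,\alpha)(z^{5/2}-y^{5/2})+O(X^{9/4+\epsilon}).
\]
\end{lemma}

\begin{proof}
We use~\eqref{eq:blocks}, and split the wavelengths at a power of two $U_2\asymp X^{1/4}$.

For $U\le U_2$ we use the direct expansion. With $\xi=a/d\asymp1/U$, the function $xe(\xi x)$ has the primitive $(\frac x{2\pi i\xi}+\frac1{4\pi^2\xi^2})e(\xi x)$. Integration by parts and~\eqref{eq:wilton} give
\[
\int_y^zxe(\xi x)S_f(Mx)\,dx\lesssim X^2U.
\]
These wavelengths therefore contribute $\lesssim X^{9/4}$.

For $U>U_2$ we use the dual expansion, in which $am\asymp N:=X/U^2\ll X^{1/2}$. There are $O(N)$ values of $m$, and none unless $N\gg1$. Differentiating~\eqref{eq:riesz} and using the asymptotic formula for $J_2$ gives, for certain constants $c_\pm$,
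\[
S_f(Mx)=x^{3/4}\sum_\pm c_\pm\sum_{n\ge1}\frac{a^*(n)}{n^{5/4}}e(\pm2\sqrt{nx})+O(x^{1/4}).
\]
Since~\eqref{eq:riesz} converges absolutely, this may be integrated term by term against any $C^1$ function on $[y,z]$. As $H_U\ll1$, the error term contributes $O(X^{9/4})$.

By the first derivative test, a term with nonconstant phase contributes
\[
\ll\frac{X^2N^{-1/4}n^{-3/4+\epsilon}}{|\sqrt{am}\pm\sqrt n|}.
\]
Since $am-n\in M^{-1}\Z$, the sum over $n$ is $\lesssim X^2N^{-1/2}$. The sum over $m$ is then $\lesssim X^2N^{1/2}\ll X^{9/4}$.

The remaining terms have $am=n$ and the minus sign. Replacing $\omega$ by $W$ in them costs $\lesssim X^{3/2}U_1\le X^{9/4}$. After summation over $U>U_2$, they give
\[
\frac{e(\frac18)c_-}{\sqrt2}\int_y^zx^{3/2}\sum_{\substack{n\ge1\\n\in a(\alpha+\Z)}}\frac{a^*(n)}{n^{3/2}}\Big(1-V\Big(\frac{\sqrt{x/n}}{U_2}\Big)\Big)dx.
\]
The integers $n$, if there are any, form a residue class modulo $a$ and satisfy $n\ge a/M$. Detect this class by additive characters. By~\eqref{eq:wilton}, the series $\sum a^*(n)n^{-3/2}$ over the class converges, and its tail beyond $N'\geq1$ is $O(N'^{-1/2}\log2N')$. In particular its sum is $O(a^{-1/3})$. The weight is monotone in $n$ and equals one for $n\le x/(4U_2^2)$, so removing it changes the sum by $\lesssim X^{-1/4}$. This proves the lemma.
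\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Square~\eqref{eq:decomposition} and integrate over $[1,X]$. By~\eqref{eq:square} and Proposition~\ref{prop:moment}, the square of $xG-G^\flat$ gives multiples of $X^3$ and $X^{5/2}$, with error $O(X^{553/249+\epsilon})$. The square of $S_f$ is given by~\eqref{eq:CN}. By Cauchy--Schwarz, $G^\flat S_f$ contributes $O(X^{7/4+\kappa+\epsilon})$.

For the last term, $2xGS_f$, substitute $x\mapsto Mx$ and divide the range dyadically. On each interval apply Lemma~\ref{lem:fejer} and then Lemma~\ref{lem:cross}. Negative $k$ are handled by conjugation, since $S_f$ is real. As $C(a,\alpha)\ll a^{-1/3}$, the coefficient of the main term is within $O(K^{-1/3})$ of its limit. Summing over the intervals gives a constant multiple of $X^{5/2}$ with error $O(X^{9/4+\epsilon})$.
\end{proof}

\begin{thebibliography}{HKLW18}

\bibitem[Bou17]{B} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.

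\bibitem[CN61]{CN61} K. Chandrasekharan and R. Narasimhan, \emph{Hecke's functional equation and arithmetical identities}, Ann. of Math. \textbf{74} (1961), 1--23.

\bibitem[CN64]{CN64} K. Chandrasekharan and R. Narasimhan, \emph{On the mean value of the error term for a class of arithmetical functions}, Acta Math. \textbf{112} (1964), 41--67.

\bibitem[Cho32]{Ch} S. Chowla, \emph{Contributions to the analytic theory of numbers}, Math. Z. \textbf{35} (1932), 279--299.

\bibitem[Cra22]{Cr} H. Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G. H. Hardy}, Math. Z. \textbf{15} (1922), 201--210.

\bibitem[Del74]{D} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[DS05]{DS} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.

\bibitem[GK91]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

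\bibitem[HL36]{HL} G. H. Hardy and J. E. Littlewood, \emph{Notes on the theory of series (XX): On Lambert series}, Proc. London Math. Soc. (2) \textbf{41} (1936), 257--270.

\bibitem[HBH90]{HBH} D. R. Heath-Brown and M. N. Huxley, \emph{Exponential sums with a difference}, Proc. London Math. Soc. (3) \textbf{61} (1990), 227--250.

\bibitem[H\"or83]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[HKLW18]{HKLW} T. A. Hulse, C. I. Kuan, D. Lowry-Duda and A. Walker, \emph{Second moments in the generalized Gauss circle problem}, Forum Math. Sigma \textbf{6} (2018), e24; arXiv:1703.10347.

\bibitem[Iwa97]{I} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, American Mathematical Society, 1997.

\bibitem[Jar40]{J} V. Jarn\'ik, \emph{\"Uber die Mittelwerts\"atze der Gitterpunktlehre. 5. Abhandlung}, \v Casopis P\v est. Mat. Fys. \textbf{69} (1940), 148--174.

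\bibitem[Ric52]{R} H.-E. Richert, \emph{\"Uber die Anzahl Abelscher Gruppen gegebener Ordnung. I}, Math. Z. \textbf{56} (1952), 21--32.

\bibitem[Wal32]{W32} A. Walfisz, \emph{Teilerprobleme. Zweite Abhandlung}, Math. Z. \textbf{34} (1932), 448--472.

\bibitem[Wal57]{W57} A. Walfisz, \emph{Gitterpunkte in mehrdimensionalen Kugeln}, PWN, Warsaw, 1957.

\end{thebibliography}

\end{document}
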